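\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dimM}{\overline{\dim}_{\mathrm M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Resolvent bounds with fractal or dense singularities]{Semiclassical resolvent bounds for long range potentials with fractal or dense singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $-h^2\Delta+V-E$ in dimension $n\ge2$, for long range potentials with a singularity of order $\delta$ on an arbitrary compact set $S$. If $\delta+2\dimM S<2$, where $\dimM$ is upper Minkowski dimension, then the weighted resolvent is bounded by $e^{C/h}$, and by $C/h$ outside a ball. The same bounds hold for singularities of order $\delta<1$ whose centers are distributed according to any finite measure in a ball, and so may be dense there. Both thresholds are sharp. For compactly supported $V$, the exterior radius has the optimal size $E^{-1/2}$ as $E\to0$.
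\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge2$, and consider on $L^2(\R^n)$ the operator
\[
P=P(h):=-h^2\Delta+V,\qquad V=V_0+V_1,\qquad h>0,
\]
with $V_0$, $V_1$ real. Put $r=|x|$. The long range part $V_0$ obeys
\begin{gather}
V_0\in L^{p_0}+L^\infty\quad\text{for some finite }p_0\ge2,\ p_0>n/2,\label{V0a}\\
V_0\le p(r),\qquad \partial_rV_0\le m(r)/r\quad\text{in }\mathcal D'(\R^n\setminus\{0\}).\label{V0b}
\end{gather}
Here $p,m\ge0$ are locally bounded on $(0,\infty)$, tend to zero at infinity, and are $O(r^{-\delta_0})$ at zero for some $0\le\delta_0<2$. Also $\int_1^\infty m(r)\,dr/r<\infty$.

The singular part $V_1$ has compact support in an open ball $\Omega$, of any center and radius, on which $V_0$ is Lipschitz. We allow $\Omega=\emptyset$, $V_1=0$. Otherwise we assume one of the following.

\smallskip
\noindent\textbf{(A)} There are a nonempty compact $S\subset\Omega$ and $\delta\ge0$ with $\delta+2\dimM S<2$ such that $V_1$ is locally Lipschitz off $S$ and
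\begin{equation}\label{A}
|V_1|+d\,|\nabla V_1|\le Cd^{-\delta},\qquad d(x):=\dist(x,S).
\end{equation}
\textbf{(B)} $V_1\in W^{1,1}$, and there are $0<\delta<1$ and a finite positive measure $\mu\ne0$ on $\overline\Omega$ such that
\begin{equation}\label{B}
|\nabla V_1(x)|\le\int|x-y|^{-1-\delta}\,d\mu(y)\quad\text{almost everywhere}.
\end{equation}

In both cases $V$ is infinitesimally form bounded (see Section \ref{s:phase}), and $P$ is the self-adjoint operator with form domain $H^1$. With $\jx=(1+r^2)^{1/2}$, set
\begin{align*}
g_s^\pm(h,\varepsilon)&:=\|\jx^{-s}(P-E\pm i\varepsilon)^{-1}\jx^{-s}\|_{L^2\to L^2},\\
g_s^\pm(h,M,\varepsilon)&:=\|\jx^{-s}\mathbf 1_{r\ge M}(P-E\pm i\varepsilon)^{-1}\mathbf 1_{r\ge M}\jx^{-s}\|_{L^2\to L^2}.
\end{align*}

\begin{theorem}\label{t:main}
Let $V$ be as above, $E>0$ and $s>1/2$. There are $M,C,h_0>0$ such that
\begin{equation}\label{main}
g_s^\pm(h,\varepsilon)\le e^{C/h},\qquad g_s^\pm(h,M,\varepsilon)\le C/h,\qquad \varepsilon>0,\ 0<h\le h_0.
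\end{equation}
If $V$ has compact support and $E\le1$, one may take $M=C_1E^{-1/2}$ with $C_1$ independent of $E$.
\end{theorem}

Neither threshold can be improved. In the plane, the threshold in (A) is exact for each individual set whose Hausdorff and Minkowski dimensions agree.

\begin{theorem}\label{t:sharp}
In each statement below, $V=V_1$ is compactly supported and lies in $L^{p_1}$ for some $p_1>n/2$.
\begin{enumerate}
\item[(a)] Let $0<\delta<2$. There are a countable compact $S$ with $\delta+2\dimM S=2$ and a potential obeying \eqref{A} such that, for all $E,s,M>0$,
\begin{equation}\label{fail}
\limsup_{h\to0}\,h\log\sup_{\varepsilon>0}g_s^\pm(h,M,\varepsilon)=\infty.
\end{equation}
In particular both bounds in \eqref{main} fail.
\item[(b)] There is a potential obeying \eqref{B} with $\delta=1$ for which \eqref{fail} holds for all $E,s,M>0$.
\item[(c)] Let $n=2$, $0<\delta<2$ and $E>0$. For every compact $S$ with $\delta+2\dim_{\mathrm H}S>2$, the first bound in \eqref{main} fails for some potential obeying \eqref{A}.
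\end{enumerate}
\end{theorem}

What is new in Theorem \ref{t:main} is the term $V_1$. Condition (A) admits finitely many poles of any order less than two, and Coulomb singularities on any compact set of Minkowski dimension less than $1/2$. Condition (B) admits $\sum_jZ_j|x-x_j|^{-\delta}$ for $\delta<1$, $\sum|Z_j|<\infty$ and any bounded sequence $x_j$. Such a potential can be unbounded on every open subset of a ball.

For smooth coefficients, the exponential bound is due to Burq \cite{Bu98,Bu02}, and the exterior bound to Cardoso and Vodev \cite{CV}. Datchev \cite{Da} proved both for radially Lipschitz potentials when $n\neq2$. The two works closest to ours allow one singularity, at the origin. Galkowski and Shapiro \cite{GS} proved \eqref{main}, with the radius $C_1E^{-1/2}$, for $n\ne2$, $V_1=0$ and $\delta_0<\sqrt8-2$. Obovu \cite{Ob} reached $n\ge2$ and $\delta_0<4(\sqrt2-1)$, under two-sided bounds. The growth $e^{C/h}$ is optimal by \cite{DDZ}, and the radius $E^{-1/2}$ by \cite{DJ}.

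For several Coulomb centers, Castella, Jecko and Knauf \cite{CJK} obtained an $O(h^{-1})$ bound at nontrapping energies; see \cite{Du,SW} for several poles at high energy. We make no dynamical assumption. For general bounded or H\"older potentials, the published bounds have a higher power of $h^{-1}$ in the exponent \cite{KV,Sh20,Vo}. The same is true in \cite{Sh23}, which allows a singularity at the origin and notes that the planar Coulomb potential is excluded by its operator domain. That potential is covered here.

The proofs in \cite{GS,Ob} use a radial Carleman phase, which is adapted to a single center. Inside $\Omega$ we use instead regularizations of $\int|x-y|^{1-a}\,d\sigma(y)$, $0<a<1$. The two lowest Hessian eigenvalues of such a function have positive sum, a property of Riesz kernels familiar from the work of Harvey and Lawson \cite{HL}. It implies H\"ormander's condition whatever the direction of the gradient, so the difficulty is to make the gradient large. In case (A) we take a supremum over small balls near the critical points. This is related to Burq's use of two phases \cite{Bu98} and to Caffarelli's sup-convolutions \cite{Ca}. In case (B) we choose $\sigma$ by a minimax argument, so that the phase increases in a fixed direction.

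A natural common extension of (A) and (B) is $|V_1|\le k^2$, $|\nabla V_1|\le k\,(\mu*|x|^{-1-\delta/2})$, where $k=\mu*|x|^{-\delta/2}$, $\delta<2$, and $\mu$ is any finite measure. We have not been able to decide whether \eqref{main} holds in that generality. We also leave open the endpoint $\delta=0$, $\dimM S=1$.

\section{Notation and preliminary calculations}

Throughout, $h$ is small and $L:=\log^2h$. Constants in $\lesssim$ and $\approx$ do not depend on $h$, on $\varepsilon$, or on points in a fixed bounded set. We write $B_t=B(0,t)$. Measures are finite and positive, and
\[
I_\beta\omega(x,t):=\int(|x-y|+t)^{-\beta}\,d\omega(y),\qquad t\ge0.
\]
We use the Hardy inequality \cite{He} in $\R^k$:
\begin{equation}\label{hardy}
\int|x-y|^{-\beta}|v(x)|^2\,dx\le C\int|\xi|^\beta|\hat v(\xi)|^2\,d\xi,\qquad 0\le\beta<k.
\end{equation}

We begin with an estimate on the unit ball. The space $X$ in its proof is that of Haberman and Tataru \cite{HT}.

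\begin{lemma}\label{l:local}
Fix $\gamma\in(0,2)$ and $C_0\ge1$. There are $\eta,C>0$ such that the following holds when $\eta^{-1}\le\lambda\le\eta\tau$. Let $q(x)=\tau x_1+\frac12Hx\cdot x$, with $H$ real symmetric, $|H|\le C_0\lambda$, and $H_{11}+He\cdot e\ge\lambda$ for all unit vectors $e$ orthogonal to the $x_1$-axis. Suppose $U$ is real and, on $B_1$,
\[
|U|\le\eta\tau^2,\quad|\nabla U|\le\eta\lambda\tau,\quad|W|\le I_\gamma\omega(\cdot,0),\quad\text{where}\quad I_\gamma\omega(0,1)\le\begin{cases}\lambda^{-2}\tau,&\gamma<1,\\ \lambda^{-2},&\gamma\ge1.\end{cases}
\]
If $u\in H^1(B_1)$ and $(-\Delta+U+W)u=f\in L^2(B_1)$, then
\[
\|u\|_{L^2(B_{1/\tau})}\le C\lambda^{3/2}\big(\|e^qf\|_{L^2(B_1)}+e^{-\lambda/128}\|e^qu\|_{L^2(B_1)}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\tilde q=q-\lambda|x|^2/8$, with Hessian $\tilde H$, and let $\|v\|_Y=\tau\|v\|+\|\nabla v\|$. Write $\mathcal P=e^{\tilde q}(-\Delta+U)e^{-\tilde q}=\mathcal S+\mathcal A$, with $\mathcal S=-\Delta-|\nabla\tilde q|^2+U$ and $\mathcal A=2\nabla\tilde q\cdot\nabla+\Delta\tilde q$. For $v\in C_0^\infty(B_1)$,
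\[
\|\mathcal Pv\|^2=\|\mathcal Sv\|^2+\|\mathcal Av\|^2+\int4\tilde H\nabla v\cdot\nabla\bar v+(4\tilde H\nabla\tilde q\cdot\nabla\tilde q-2\nabla\tilde q\cdot\nabla U)|v|^2.
\]
There is $C'=C'(C_0)$ such that, for all $\xi$,
\[
4\tilde H\xi\cdot\xi+4\tau^2\tilde H_{11}+C'\lambda\tau^{-2}\big((|\xi|^2-\tau^2)^2+4\tau^2\xi_1^2\big)\ge\tfrac\lambda2(\tau^2+|\xi|^2).
\]
This follows by scaling and compactness, since the first two terms add up to at least $2\lambda\tau^2$ where the third vanishes. For small $\eta$ we may multiply $\|\mathcal Sv\|^2+\|\mathcal Av\|^2$ by $2C'\lambda\tau^{-2}\le1$. Replacing $\tilde q$ by $\tau x_1$ and $U$ by $0$ then costs at most half of this term and an error $O(\eta\lambda)\|v\|_Y^2$. By Plancherel's theorem and density,
\begin{equation}\label{L2}
\lambda^{1/2}\|v\|_Y\lesssim\|\mathcal Pv\|,\qquad v\in H^2_{\mathrm{comp}}(B_1).
\end{equation}

\emph{Step 2.} Let $\mathcal P_0=-\Delta+2\tau\partial_1-\tau^2+U(0)$, with symbol $\mathsf p$. Then $\|(\mathcal P-\mathcal P_0)v\|\lesssim\lambda\|v\|_Y$ for $v$ supported in $B_1$. Put $\|v\|_X^2=\int(|\mathsf p|+\tau)|\hat v|^2$, with dual norm $\|\cdot\|_{X^*}$. Considering $|\xi|\le2\tau$ and $|\xi|>2\tau$ separately gives
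\begin{equation}\label{symbol}
\tau^{-1}(\tau^2+|\xi|^2)+(1+|\xi_1|)(\tau+|\xi|)\lesssim|\mathsf p|+\tau.
\end{equation}
In particular $\|v\|_Y\lesssim\tau^{1/2}\|v\|_X$.

Let $v\in H^1$ be supported in $B_{1/2}$, and put $g=\mathcal Pv$. Define $z$ by $\hat z=\bar{\mathsf p}\hat g/(|\mathsf p|^2+\tau^2)$. Then $\|z\|_Y+\|g-\mathcal P_0z\|\lesssim\tau^{1/2}\|g\|_{X^*}$. If $\chi_1\in C_0^\infty(B_1)$ equals $1$ on $B_{3/4}$, then
\[
\mathcal P(v-\chi_1z)=\chi_1(g-\mathcal P_0z)-[\mathcal P_0,\chi_1]z-(\mathcal P-\mathcal P_0)\chi_1z
\]
has $L^2$ norm $\lesssim\lambda\tau^{1/2}\|g\|_{X^*}$. So $v-\chi_1z\in H^2$, and \eqref{L2} gives $\|v\|_Y\lesssim(\lambda\tau)^{1/2}\|g\|_{X^*}$. Therefore
\begin{equation}\label{Xest}
\|v\|_X\lesssim\tau^{1/2}\|v\|+\|\mathcal P_0v\|_{X^*}\lesssim\|g\|_{X^*}+\lambda\tau^{-1/2}\|v\|_Y\lesssim\lambda^{3/2}\|\mathcal Pv\|_{X^*}.
\end{equation}

\emph{Step 3.} Write $x=(x_1,x')$. We have $|x|^{-\gamma}\le|x_1|^{-\gamma/2}|x'|^{-\gamma/2}$. Applying \eqref{hardy} in $x_1$ and in $x'$, and then \eqref{symbol}, we get $\int|x-y|^{-\gamma}|v|^2\lesssim\|v\|_X^2$. If $\gamma<1$, using $|x|^{-\gamma}\le|x_1|^{-\gamma}$ instead gains a factor $\tau^{-1}$. If $|y|\ge2$, the integral over $B_1$ is $\lesssim|y|^{-\gamma}\tau^{-1}\|v\|_X^2$. Integration in $\omega$ gives $\int_{B_1}|W||v|^2\lesssim\lambda^{-2}\|v\|_X^2$ for all $v\in H^1$. As $\lambda$ is large, \eqref{Xest} remains true with $\mathcal P+W$ in place of $\mathcal P$.

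Apply it to $v=e^{\tilde q}\chi u$, where $\chi\in C_0^\infty(B_{1/2})$ equals $1$ on $B_{1/4}$. Here
\[
(\mathcal P+W)v=e^{\tilde q}\chi f-2\nabla\cdot(e^{\tilde q}u\nabla\chi)+e^{\tilde q}u(2\nabla\tilde q\cdot\nabla\chi+\Delta\chi).
\]
Since $\tilde q\le q-\lambda/128$ on $\supp\nabla\chi$, the $X^*$ norm of this is $\lesssim\tau^{1/2}(\|e^qf\|+e^{-\lambda/128}\|e^qu\|)$. Finally $\tau^{1/2}\|v\|\lesssim\|v\|_X$, and $|\tilde q|\lesssim1$ on $B_{1/\tau}$.
\end{proof}

The next definition lists what is needed to apply Lemma \ref{l:local} around every point of a compact set.

\begin{definition}\label{d:adm}
Let $K\subset\Omega$ be compact. An $h$-dependent real function $\Phi$ on a fixed neighborhood of $K$ is an \emph{admissible phase for $K$} if there are $C_0\ge1$ and $\gamma\in(0,2)$ such that, for small $h$, $|\Phi|\le C_0$ and the following holds. Each $x_0\in K$ is the center of a ball of radius $\rho_0\in[h^{C_0},h^{1/3}]$ on which there are a $C^3$ function $\phi\le\Phi$ with $\phi(x_0)=\Phi(x_0)$ and a real splitting $V=U+W$. With
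\[
G=|\nabla\phi(x_0)|,\qquad\mathbf n=\nabla\phi(x_0)/G,\qquad\kappa_0=hL/\rho_0^2,
\]
they satisfy, on that ball and for some measure $\omega$,
\begin{gather}
\kappa_0\rho_0/C_0\le G\le h^{-C_0},\qquad|\nabla^2\phi|+\rho_0|\nabla^3\phi|\le C_0\kappa_0,\label{a1}\\
\nabla^2\phi(x_0)\mathbf n\cdot\mathbf n+\nabla^2\phi(x_0)e\cdot e\ge\kappa_0/C_0\quad\text{for unit }e\perp\mathbf n,\label{a2}\\
1+|U|\le C_0G^2,\qquad|\nabla U|\le C_0G\kappa_0,\label{a3}\\
|W|\le I_\gamma\omega(\cdot,0),\qquad I_\gamma\omega(x_0,\rho_0)\le h^{1/C_0}\begin{cases}Gh/\rho_0,&\gamma<1,\\(h/\rho_0)^2,&\gamma\ge1.\end{cases}\label{a4}
\end{gather}
\end{definition}

\section{Construction of the phase and weight functions}\label{s:phase}

The main step in the proof of Theorem \ref{t:main} is the following.

\begin{lemma}\label{l:phase}
Under (A) or (B), every compact $K\subset\Omega$ has an admissible phase.
\end{lemma}

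We prove this in the next three subsections. We will see there that $|V_1|\le I_\gamma\omega(\cdot,0)$ for some measure $\omega$ and some $\gamma<2$. By \eqref{hardy}, this gives the form bound claimed in the introduction.

\subsection{Regularized Riesz potentials}

Fix $a\in(0,1)$ and a measure $\sigma_0\ne0$ on $\overline\Omega$, both independent of $h$. In analogy with the critical radius of \cite{She}, define $\rho(x)>0$ and $\kappa(x)$ by
\begin{equation}\label{rho}
\kappa(x):=I_{1+a}\sigma_0(x,\rho(x))=hL/\rho(x)^2.
\end{equation}
The function $\log(t^2I_{1+a}\sigma_0(x,t))$ has $t$-derivative at least $(1-a)/t$ and $x$-gradient at most $(1+a)/t$. Hence $\rho$ is well defined, with Lipschitz constant at most $(1+a)/(1-a)$. On bounded sets $h^{1/(1-a)}\lesssim\rho\lesssim(hL)^{1/2}$.

For constants $0<\theta\ll\epsilon\ll1$, put
\[
R(x,y)=\big(|x-y|^2+\theta^2\rho(y)^2\big)^{1/2},\qquad N(x,y)=R^{1-a}+\epsilon(x_1-y_1)R^{-a},
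\]
and write $N\sigma(x)=\int N(x,y)\,d\sigma(y)$. Since $\rho$ is Lipschitz,
\begin{equation}\label{R}
R(x,y)\approx|x-y|+\rho(x)\approx|x-y|+\rho(x)+\rho(y).
\end{equation}
Let $\Theta(H)$ be the minimum of $He\cdot e+He'\cdot e'$ over orthonormal pairs $e,e'$. It is superadditive in $H$. The $x$-Hessian of $R^{1-a}$ has the eigenvalue $(1-a)R^{-1-a}$ with multiplicity $n-1$, and its remaining eigenvalue is at least $-a(1-a)R^{-1-a}$. So, for small $\epsilon$ and any measure $\sigma$,
\begin{equation}\label{convex}
\Theta(\nabla^2N\sigma)\gtrsim\int R^{-1-a}\,d\sigma,\qquad|\nabla^jN\sigma|\lesssim\int R^{1-a-j}\,d\sigma\quad(0\le j\le3).
\end{equation}

\subsection{Case (A)}

Choose $\alpha>\dimM S$ and $\delta'>\delta$ with $a:=\alpha+\delta'/2\in(1/2,1)$. For each $j\ge0$, place a mass $2^{-j\alpha}$ at every point of a smallest $2^{-j}$-net of $S$. The sum $\sigma_0$ of these masses is finite, and $\sigma_0(B(y,t))\gtrsim t^\alpha$ for $y\in S$, $t\lesssim1$. With $\ell:=d+\rho$, it follows that
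\begin{equation}\label{lower}
\kappa\gtrsim\ell^{-1-\delta'/2},\qquad\int_{|x-y|\le2d(x)}|x-y|^{-a}\,d\sigma_0(y)\gtrsim d(x)^{-\delta'/2}\quad(x\notin S).
\end{equation}
In particular $|V_1|\lesssim I_{2a}\sigma_0(\cdot,0)$, by Cauchy--Schwarz.

For $y\in S$ we have $R(x,y)\gtrsim\ell(x)$. Thus there is a small $c_1>0$ such that $\ell$ and $\kappa$ vary by bounded factors on each ball $B(x,4c_1\ell(x))$. By \eqref{convex}, $\phi=\phi_0:=N\sigma_0$ satisfies
\begin{equation}\label{good}
\Theta(\nabla^2\phi)\gtrsim\kappa,\qquad|\nabla^2\phi|+\ell|\nabla^3\phi|\lesssim\kappa,\qquad|\nabla\phi|\lesssim\rho^{-a}.
\end{equation}

We modify $\phi_0$ near the compact set $Z=\{z\in\overline\Omega:|\nabla\phi_0(z)|\le\kappa(z)\ell(z)\}$. Take $\chi\in C_0^\infty(B_1;[0,1])$ with $\chi(0)=1$, and a small $\eta>0$. Put
\[
t_z(x)=\eta\ell(z)\chi\Big(\frac{x-z}{c_1\ell(z)}\Big),\qquad t(x)=\max_{z\in Z}t_z(x),\qquad\Phi(x)=\max_{|y-x|\le t(x)}\phi_0(y).
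\]
If $Z$ is empty, read $t=t_z=0$. For $z\in Z$ and $|e|\le1$, the function $\phi_{z,e}(x)=\phi_0(x+t_z(x)e)$ is at most $\Phi$. It equals $\phi_0$ outside $B(z,c_1\ell(z))$. On the double of that ball $|\nabla^j\phi_0|\lesssim\kappa\ell^{2-j}$ for $j=1,2,3$, the case $j=1$ because $z\in Z$. The chain rule gives
\[
\nabla^2\phi_{z,e}(x)=(\nabla^2\phi_0)(x+t_z(x)e)+O(\eta\kappa),
\]
and shows that all $\phi_{z,e}$ satisfy \eqref{good} once $\eta$ is small.

Fix $x_0\in K$, and evaluate $\rho,\ell,\kappa,t$ at $x_0$. Choose $z$ with $t_z(x_0)=t$, and a point $y=x_0+te$ where the maximum defining $\Phi(x_0)$ is attained. Then $\phi=\phi_{z,e}$ touches $\Phi$ from below at $x_0$, and $G\ge|\nabla\phi_0(y)|/2$. We claim
\begin{equation}\label{GA}
G\gtrsim\kappa\ell.
\end{equation}
Note that $t\lesssim\eta\ell$. If $x_0\notin Z$, then $|\nabla\phi_0(y)|\ge(1-C\eta)\kappa\ell$. If $x_0\in Z$, then $t\ge\eta\ell$. On $B(x_0,t)$ we have $\Delta\phi_0\ge\frac n2\Theta(\nabla^2\phi_0)\ge2nc\kappa$ for some $c>0$. So $y$ is on the boundary sphere, and the subharmonic function $\phi_0-c\kappa(|x-x_0|^2-t^2)$ also attains its maximum over the ball at $y$. Taking its outward derivative gives $|\nabla\phi_0(y)|\ge2c\kappa t$. This proves \eqref{GA}.

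Take $\rho_0=c_1\rho$, so that $\kappa_0\approx\kappa$. Now \eqref{good} and \eqref{GA} give \eqref{a1} and \eqref{a2}. Let $\chi_1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $U=V_0+\chi_1(d/\rho)V_1$. At points of $B(x_0,\rho)$ with $d\ge\rho$ we have $\ell\le3d$. So \eqref{A}, \eqref{lower} and \eqref{GA} imply \eqref{a3}:
\[
1+|U|\lesssim\ell^{-\delta}\lesssim G^2,\qquad|\nabla U|\lesssim\ell^{-1-\delta}\lesssim G\kappa.
\]
The remainder $W$ is supported where $d\le2\rho$. Let $\sigma_1$ be the restriction of $\sigma_0$ to $\overline{B(x_0,5\rho)}$. Its mass $|\sigma_1|$ is $\lesssim hL\rho^{a-1}$, by \eqref{rho}. By \eqref{lower} and Cauchy--Schwarz, $|W|\le I_{2a}\omega(\cdot,0)$ on $B(x_0,\rho)$, with $\omega=C\rho^{\delta'-\delta}|\sigma_1|\sigma_1$. Moreover
\[
I_{2a}\omega(x_0,\rho_0)\lesssim\rho^{\delta'-\delta-2a}|\sigma_1|^2\lesssim\rho^{\delta'-\delta}L^2(h/\rho)^2.
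\]
This gives \eqref{a4} with $\gamma=2a$.

\subsection{Case (B)}

Recall that $|x|^{-\beta}*|x|^{-\beta'}=C|x|^{n-\beta-\beta'}$ if $\beta,\beta'<n<\beta+\beta'$. Since $|V_1|\lesssim|x|^{1-n}*|\nabla V_1|$, we have $|V_1|\lesssim I_\delta\mu(\cdot,0)$. Choose $\delta<\gamma<a<1$, and set
\[
k(x,t)=I_\gamma\mu(x,t)^{1/2},\qquad d\tilde\mu=\mathbf 1_\Omega\,(\mu*|x|^{a-\gamma-n})\,dx,\qquad d\sigma_0=\frac{d\tilde\mu}{k(\cdot,0)}.
\]
Then $I_a\tilde\mu(\cdot,0)\lesssim k(\cdot,0)^2$. By the arithmetic-geometric mean inequality and symmetry,
\begin{equation}\label{energy}
\iint\frac{d\sigma_0(x)\,d\sigma_0(y)}{|x-y|^a}\le\int\frac{I_a\tilde\mu(x,0)}{k(x,0)^2}\,d\tilde\mu(x)<\infty.
\end{equation}

Next let $x,z\in\overline\Omega$, $0<t\le1$ and $t'=|x-z|+t$. The set $\Omega\cap B(x,t')$ has volume $\approx t'^n$, and the mean of $k(\cdot,0)^2$ over it is $\lesssim k(x,t')^2\le k(x,t)^2$. By Jensen's inequality the mean of $1/k(\cdot,0)$ is $\gtrsim1/k(x,t)$. Hence, for $\beta>0$,
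\[
\int_\Omega\frac{|y-z|^{a-\gamma-n}}{(|x-y|+t)^\beta\,k(y,0)}\,dy\gtrsim\frac{t'^{\,a-\gamma-\beta}}{k(x,t)}.
\]
Integrating in $d\mu(z)$, with $\beta=a$ and $\beta=1+a$, gives
\begin{equation}\label{dom}
I_a\sigma_0(x,t)\gtrsim k(x,t),\qquad k(x,t)\,I_{1+a}\sigma_0(x,t)\gtrsim I_{1+\gamma}\mu(x,t).
\end{equation}

We now add mass to $\sigma_0$ in order to make the gradient large. Put $\mathcal E(\nu,\nu')=\iint R^{-a}\,d\nu(x)\,d\nu'(y)$. By \eqref{R}, $R(x,y)^{-a}$ is comparable to the mean of the positive definite kernel $|x'-y'|^{-a}$ over $B(x,\rho(x))\times B(y,\rho(y))$. So Cauchy--Schwarz and \eqref{energy} give $\mathcal E(\nu,\sigma_0)\lesssim\mathcal E(\nu,\nu)^{1/2}$. Consider the continuous kernel
\[
\mathcal K:=\partial_{x_1}N-\tfrac12(1-a)\epsilon R^{-a}\ge(1-a)\big((x_1-y_1)R^{-1-a}+\tfrac12\epsilon R^{-a}\big).
\]
We have $|\mathcal K|\lesssim R^{-a}$. Since $|R(x,y)-R(y,x)|\le C\theta R(x,y)$, the symmetric part of $(x_1-y_1)R^{-1-a}$ is $O(\theta R^{-a})$. For $\theta\ll\epsilon$ it follows that $\iint\mathcal K\,d\nu\,d\nu\gtrsim\mathcal E(\nu,\nu)$.

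The minimax theorem \cite{Si} allows us to exchange maximum and minimum for a separately affine and separately continuous function on a product of compact convex sets. Let $\nu,\nu'$ range over the probability measures on $\overline\Omega$. Exchanging, and then choosing $\nu'=\nu$, we find for any $C_2>0$
\[
\max_{\nu'}\min_\nu\iint\mathcal K(x,y)\,d\nu(x)\,d(\sigma_0+C_2\nu')(y)\ge\min_\nu\big(cC_2\mathcal E(\nu,\nu)-C\mathcal E(\nu,\nu)^{1/2}\big).
\]
As $\mathcal E(\nu,\nu)\gtrsim1$, the right side is nonnegative for a large $C_2$ independent of $h$. Let $\nu'$ be a maximizer, $\sigma=\sigma_0+C_2\nu'$, and $\Phi=\phi=N\sigma$. Taking $\nu$ to be a point mass gives
\begin{equation}\label{GB}
\partial_1\Phi(x)\gtrsim I_a\sigma(x,\rho(x)),\qquad x\in\overline\Omega.
\end{equation}

Fix $x_0\in K$ and write $\rho=\rho(x_0)$. For a small constant $c_1$, put $\rho_0=c_1(hL/I_{1+a}\sigma(x_0,\rho))^{1/2}$. Then $h^C\le\rho_0\le c_1\rho$, and \eqref{R}, \eqref{convex}, \eqref{GB} give \eqref{a1} and \eqref{a2}. By \eqref{dom} and \eqref{rho},
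\begin{equation}\label{GB2}
G^2\gtrsim I_\gamma\mu(x_0,\rho)\gtrsim1,\qquad G\kappa_0\ge GhL\rho^{-2}\gtrsim I_{1+\gamma}\mu(x_0,\rho)\gtrsim1.
\end{equation}

Let $c=(\gamma-\delta)/(1+\delta)$ and $t=\rho^{1+c}$, so that $t^{-\delta}\le\rho^{-\gamma}$ and $t^{-1-\delta}=\rho^{-1-\gamma}$. Let $U$ be $V_0$ plus the mollification of $V_1$ at scale $t$. For $x\in B(x_0,\rho)$ and $j=0,1$,
\[
|\nabla^jU(x)|\lesssim1+I_{j+\delta}\mu(x,t)\lesssim I_{j+\gamma}\mu(x_0,\rho).
\]
With \eqref{GB2} this gives \eqref{a3}. Almost everywhere on the same ball,
\[
|W(x)|\lesssim\int_{|x-y|<t}\frac{|\nabla V_1(y)|}{|x-y|^{n-1}}\,dy\lesssim\int\frac{t\,|x-z|^{-\delta}}{|x-z|+t}\,d\mu(z)\lesssim\rho^{1+c}\int\frac{|x-z|^{-\gamma}}{|x_0-z|+\rho}\,d\mu(z).
\]
For the last step, treat $|x-z|\le\rho$ and $|x-z|>\rho$ separately. So we take $d\omega=C\rho^{1+c}(|x_0-z|+\rho)^{-1}d\mu$. Because $\gamma<1$, \eqref{GB2} gives
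\[
\rho_0I_\gamma\omega(x_0,\rho_0)\le\rho I_\gamma\omega(x_0,\rho)\lesssim\rho^{2+c}I_{1+\gamma}\mu(x_0,\rho)\lesssim\rho^cLGh.
\]
This gives \eqref{a4} and proves Lemma \ref{l:phase}. \qed

\subsection{The radial phase and weight}

We may assume $s\le1$. Fix closed balls $K_0\subsetneq K_1\subsetneq K_2\subset\Omega$, concentric with $\Omega$, with $\supp V_1$ in the interior of $K_0$. Fix radii
\[
r_0:=\max_{K_2}|x|<r_1<r_2<r_3<\sup_\Omega|x|.
\]
Choose $b\ge\max(1,r_3)$ with $p,m\le E/4$ on $[b,\infty)$, and $C_b>0$ with $2p+m\le C_br^{-\delta_0}$ on $(0,b)$. Let $T_1\ge0$ be a parameter. If $\Omega=\emptyset$, take $T_1=0$ and ignore the $K_j$ and $r_j$.

Define a continuous function $\Psi$ by $\Psi(0)=0$ and
\[
\Psi'=\begin{cases}C_br^{1-\delta_0}+T_1\mathbf 1_{[r_1,r_2]},&r<b,\\-Er/4,&b<r<M,\\0,&r>M,\end{cases}\qquad M^2:=b^2+8\Psi(b)/E.
\]
Then $\psi:=\Psi/r^2$ is nonnegative and vanishes for $r\ge M$. Following Datchev \cite{Da}, we obtain the phase from a Riccati equation. Solve $h^2y''=\psi y$ with $y=1$ on $[M,\infty)$. The solution is positive and nonincreasing, so $\varphi:=-h\log y$ satisfies
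\[
(\varphi')^2-h\varphi''=\psi,\qquad\varphi'\ge0,\qquad\varphi=0\text{ on }[M,\infty).
\]
The weight $w$ is continuous, with $w=r^2$ for $r\le M$ and $w'/w=4m/(Er)+r^{-2s}$ for $r>M$. It is bounded, $w'\le2w/r$, and $w^2/w'\lesssim\langle r\rangle^{2s}$.

\begin{lemma}\label{l:radial}
As distributions, $(w(E+\psi-V_0))'\ge Ew'/2$. The phase $\varphi$ is bounded uniformly in $h\le1$. There are $A_0,c>0$, independent of $T_1$ and $h\le1$, with
\[
\varphi(r_0)-\varphi(0)\le A_0,\qquad\varphi(r_3)-\varphi(r_0)\ge c\sqrt{T_1}-1.
\]
\end{lemma}

\begin{proof}
For $r<M$ the derivative is at least $2Er+\Psi'-r(2p+m)\ge Er$. For $r>M$ it is at least $3Ew'/4-wm/r\ge Ew'/2$. The continuity of $w$ and $\psi$ means that no negative mass appears at $r=M$.

Suppose $\psi\le c_2^2$ on $[r,r']$, with $c_2\ge0$. Where $z=\varphi'-c_2$ is positive it obeys $hz'\ge z^2$. Since $z$ does not blow up, $\varphi'(r)\le c_2+h/(r'-r)$. As $\psi=O(r^{-\delta_0})$ and $\delta_0<2$, this bounds $\varphi$. On $(0,r_1]$, $\psi$ is nonincreasing and independent of $T_1$, so the choice $r'=r_1$ gives $A_0$. Finally $\psi\gtrsim T_1$ on $[r_2,r_3]$, whence $y(r_2)\ge y(r_3)\cosh(c\sqrt{T_1}/h)$.
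\end{proof}

\section{Carleman estimates}

Inside $\Omega$, our Carleman estimate takes the form of a maximum principle. In the next two lemmas $u\in H^1(\Omega)$ and $(P-E)u=f\in L^2(\Omega)$. Their constants are uniform for $E$ in bounded sets.

\begin{lemma}\label{l:max}
Let $\Phi$ be admissible for $K$, and let $K'$ be the $h^{1/3}$-neighborhood of $K$. For each sufficiently large $T$ there is $C$ such that, for small $h$,
\[
\sup_K\mathcal M\le\sup_{K'\setminus K}\mathcal M+e^{C/h}\|f\|_{L^2(\Omega)},\qquad\mathcal M(x):=e^{T\Phi(x)/h}\|u\|_{L^2(B(x,h^{C_0+2}))}.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in K$, and rotate so that $\mathbf n$ is the first coordinate vector. For a small constant $\vartheta$, substitute $x=x_0+\vartheta\rho_0y$, and put
\[
Q(y)=T(\phi(x)-\phi(x_0))/h,\qquad\tau=T\vartheta\rho_0G/h,\qquad\lambda=T\vartheta^2L/(2C_0).
\]
Let $q$ be the second order Taylor polynomial of $Q$ minus $\lambda|y|^2/4$. By \eqref{a1} and \eqref{a2}, its Hessian satisfies the hypotheses of Lemma \ref{l:local}, with the constant $2C_0^2+1$. Moreover $|\nabla^3Q|\le2C_0^2\vartheta\lambda$ and $\lambda\le\vartheta\tau$. So for small $\vartheta$ we have $q\le Q$ on $B_1$ and $\lambda\le\eta\tau$.

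The rescaled potentials are $\tilde U=(\vartheta\rho_0/h)^2(U-E)$ and $\tilde W=(\vartheta\rho_0/h)^2W$. By \eqref{a3},
\[
|\tilde U|\le C_0(1+E)T^{-2}\tau^2,\qquad|\nabla_y\tilde U|\le2C_0^2T^{-2}\lambda\tau.
\]
By \eqref{a4}, $\tilde W$ satisfies the hypothesis of Lemma \ref{l:local} with $h^{1/C_0}\le\lambda^{-2}$ in place of $\lambda^{-2}$. Thus that lemma applies when $T$ is large and $h$ is small.

The ball $|y|<1/\tau$ contains $B(x_0,h^{C_0+2})$. Cover $B(x_0,\vartheta\rho_0)$ by $h^{-C}$ balls of radius $h^{C_0+2}$ centered in it. On each of them $T\phi/h$ varies by at most $1$, by \eqref{a1}. Since $\phi\le\Phi$, with equality at $x_0$, we get
\[
\mathcal M(x_0)\le e^{C/h}\|f\|_{L^2(\Omega)}+h^{-C}e^{-\lambda/128}\sup_{K'}\mathcal M.
\]
As $\lambda\approx\log^2h$, the last coefficient is less than $1/2$ for small $h$. Now take the supremum over $x_0$.
\end{proof}

We deduce a propagation of smallness estimate, in the manner of \cite{LR}.

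\begin{lemma}\label{l:prop}
Let $O\subset\Omega\setminus K_0$ be open and nonempty. For every $A>0$ there is $C_A$ such that, for small $h$,
\[
\|u\|_{L^2(K_2)}\le e^{C_A/h}\big(\|u\|_{L^2(O)}+\|f\|_{L^2(\Omega)}\big)+e^{-A/h}\|u\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
Write $O\to K_2$ for this assertion, and use the same notation for other pairs of sets. The relation is transitive, and is preserved by finite unions on the right.

Suppose $B(x_*,5t)\subset\Omega\setminus K_0$. Then $\Phi=|x-x_*|^{-1}$ is admissible for $\{t\le|x-x_*|\le4t\}$, with $\phi=\Phi$, $\rho_0=(hL)^{1/2}$ and $W=0$. Indeed, the left side of \eqref{a2} is $|x_0-x_*|^{-3}$. This phase is at least $1/(3t)$ in $B(x_*,3t)$ and at most $1/(4t)$ outside $B(x_*,4t)$. Apply Lemma \ref{l:max} with $T$ large depending on $A$, and sum over $h^{-C}$ small balls. We get $B(x_*,2t)\to B(x_*,3t)$.

Since $\Omega\setminus K_0$ is connected, chains of such balls give $O\to K$ for every compact $K\subset\Omega\setminus K_0$. Choose $K$ to contain $K_2\setminus K_1$ and a neighborhood of $\partial K_1$. Lemmas \ref{l:phase} and \ref{l:max}, applied to $K_1$, give $K\to K_1$.
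\end{proof}

For $P_0:=-h^2\Delta+V_0$ we use the energy method of \cite{CV,Da,GS}. Put $\varpi=h$ for $r<1$ and $\varpi=\jx^{-s}$ for $r\ge1$.

\begin{lemma}\label{l:global}
Let $0<\varepsilon\le h$, $v\in H^2(\R^n)$, and $f=(P_0-E\pm i\varepsilon)v\in\jx^{-s}L^2$. For small $h$,
\[
\|\varpi e^{\varphi/h}v\|^2\lesssim h^{-2}\|\jx^se^{\varphi/h}f\|^2+\varepsilon h^{-1}\|v\|^2.
\]
\end{lemma}

\begin{proof}
Cutting off at infinity (recall $s\le1$) and using density, we may assume $v\in C_0^\infty$. Let $u=e^{\varphi/h}r^{(n-1)/2}v$ and $\tilde f=e^{\varphi/h}r^{(n-1)/2}f$. With $\Lambda=r^{-2}(-\Delta_{\mathbb S^{n-1}}+(n-1)(n-3)/4)$,
\[
-h^2u''+2h\varphi'u'+(h^2\Lambda+V_0-\psi-E\pm i\varepsilon)u=\tilde f.
\]
Using the inner product of $L^2(\mathbb S^{n-1})$, set $F=\|hu'\|^2-\langle(h^2\Lambda+V_0-\psi-E)u,u\rangle$. Then
\begin{align*}
(wF)'={}&-2w\operatorname{Re}\langle\tilde f,u'\rangle\mp2\varepsilon w\operatorname{Im}\langle u,u'\rangle+(2w/r-w')\langle h^2\Lambda u,u\rangle\\
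&+(4w\varphi'/h+w')\|hu'\|^2+\langle(w(E+\psi-V_0))'u,u\rangle.
\end{align*}
The term with $\Lambda$ vanishes for $r<M$, and is at least $-h^2w'\|u\|^2/2$ for $r>M$.

Apply Lemma \ref{l:radial}, and test against $\chi_1(r/t)$, where $\chi_1$ increases from $0$ to $1$ on $[1,2]$. Near zero $F\ge-C_{v,h}/r$, so $-\int wF\,\partial_r(\chi_1(r/t))\,dr\le C_{v,h}t$. Letting $t\to0$ yields
\begin{equation}\label{intF}
\int w'(\|u\|^2+\|hu'\|^2)\,dr\lesssim h^{-2}\int\langle r\rangle^{2s}\|\tilde f\|^2\,dr+\frac\varepsilon h\int w\|u\|\,\|hu'\|\,dr.
\end{equation}

The part of the last term with $r\le M+1$ is at most a small multiple of the left side plus $C\varepsilon^2h^{-2}\|v\|_{L^2}^2$. For the rest, note that $V_0+\int_r^\infty m(t)\,dt/t$ is nonincreasing on almost every ray. By \eqref{V0a}, $V_0$ is therefore bounded below on $r\ge1$. So Caccioppoli's inequality gives $\|h\nabla v\|_{L^2(r>M+1)}\lesssim\|v\|_{L^2}+\|f\|_{L^2(r>M)}$. Thus the left side of \eqref{intF} has the bound stated in the lemma. It controls $\|\varpi e^{\varphi/h}v\|^2$, since $w'\gtrsim r^{-2s}$ for $r\ge1$ and, by integration by parts, $\int_0^1\|u\|^2\,dr\lesssim\int_0^2r(\|u\|^2+\|u'\|^2)\,dr$.
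\end{proof}

\section{Resolvent estimates}

\begin{proof}[Proof of Theorem \ref{t:main}]
By self-adjointness we may assume $\varepsilon\le h$. Apply Lemma \ref{l:prop} with $O=\Omega\cap\{r>r_3\}$ and $A=A_0+1$. By Lemma \ref{l:radial} we can then fix $T_1$ so that
\begin{equation}\label{gap}
\varphi(r_0)-A\le\varphi(0)-1,\qquad\varphi(r_0)+C_A\le\varphi(r_3)-1.
\end{equation}

Let $f\in L^2$ have compact support, $u=(P-E\pm i\varepsilon)^{-1}f$, and $\mathcal N=\|\varpi e^{\varphi/h}u\|$. Take a smooth $\chi$ supported in $K_1$ and equal to $1$ on $K_0$. Then $v=(1-\chi)u$ satisfies
\[
(P_0-E\pm i\varepsilon)v=(1-\chi)f+h^2[\Delta,\chi]u.
\]
So $v$ lies in the domain of $P_0$, which is $H^2$ by \eqref{V0a}. Since $V$ is bounded near $\supp\nabla\chi$, Caccioppoli's inequality gives $\|h[\Delta,\chi]u\|\lesssim\|u\|_{L^2(K_2)}+\|f\|$. By Lemma \ref{l:global} and $\varphi\le0$,
\[
\mathcal N\lesssim h^{-1}\|\jx^sf\|+(\varepsilon/h)^{1/2}\|u\|+e^{\varphi(r_0)/h}\|u\|_{L^2(K_2)}.
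\]
We apply Lemma \ref{l:prop} to the equation $(P-E)u=f\mp i\varepsilon u$. By \eqref{gap}, the last term above is $\lesssim h^{-1}e^{-1/h}\mathcal N+\|f\|+\varepsilon\|u\|$. Hence, for small $h$,
\[
\mathcal N^2\lesssim h^{-2}\|\jx^sf\|^2+\varepsilon h^{-1}\|u\|^2.
\]
When $\Omega=\emptyset$ this follows directly from Lemma \ref{l:global}. Now $\varepsilon\|u\|^2\le|\langle f,u\rangle|\le\|\varpi^{-1}e^{-\varphi/h}f\|\,\mathcal N$, and therefore
\[
\|\varpi e^{\varphi/h}u\|\lesssim h^{-1}\|\varpi^{-1}e^{-\varphi/h}f\|.
\]
Since $\varphi$ is bounded and vanishes for $r\ge M$, both bounds in \eqref{main} follow.

If $V$ has compact support, we may take $p=m=0$ for large $r$. Then $b$, $C_b$, $A_0$, $C_A$ and $T_1$ can be chosen independently of $E\in(0,1]$. So $\Psi(b)$ is independent of $E$ as well, and $M^2\le(b^2+8\Psi(b))/E$.
\end{proof}

\section{Sharpness}

Write $x_1+ix_2=\varrho e^{i\theta}$. Parts (a) and (b) of Theorem \ref{t:sharp} come from trapped states of large angular momentum.

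\begin{lemma}\label{l:ring}
Let $V\le0$ be compactly supported, independent of $\theta$, and in $L^{p_1}$ with $p_1>n/2$. Suppose $\{\varrho^2V<-A\}$ has nonempty interior for every $A>0$. Then \eqref{fail} holds for all $E,s,M>0$.
\end{lemma}

\begin{proof}
We may increase $M$ so that $\supp V\subset B_M$. Let $e_j(h)$ be the lowest Dirichlet eigenvalue of $P$ in $B_{M+4}$ on functions $\zeta e^{ij\theta}$, with $\zeta$ independent of $\theta$. It is continuous and increasing in $h$, and tends to infinity with $h$ or with $j$.

Given $A$, fix a normalized such $\zeta$, smooth and supported in the interior of $\{\varrho^2V<-A\}$. It shows that $e_j(\sqrt A/j)\le Aj^{-2}\|\nabla\zeta\|^2<E$ for large $j$. So for large $j$ there is $h_j$ with $e_j(h_j)=E$, and we have $h_j\to0$ and $jh_j\to\infty$. Let $u=\zeta_je^{ij\theta}$ be an eigenfunction with $\zeta_j\ge0$. Since $(-\Delta+j^2\varrho^{-2})\zeta_j\ge0$, the strong maximum principle gives $\zeta_j>0$ where $\varrho>0$.

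For $M\le r\le M+4$, put $J(r)=r^{n-1}\|u(r\,\cdot)\|^2_{L^2(\mathbb S^{n-1})}$. For large $j$,
\[
J''\ge2\big((j^2-\tfrac14)r^{-2}-Eh_j^{-2}\big)J\ge c^2j^2J,\qquad J(M+4)=J'(M+4)=0.
\]
So $e^{-cjr}(J'+cjJ)$ increases to zero, and $J'\le-cjJ$. It follows that $\|u\|^2_{L^2(r>M+1)}\lesssim e^{-cj}\|u\|^2_{L^2(M<r<M+1)}$.

Let $\chi\in C_0^\infty(B_{M+3})$ equal $1$ on $B_{M+2}$. With $h=h_j$, the function $f=(P-E)\chi u$ is supported in $M+2\le r\le M+3$, and $\|f\|\lesssim\|u\|_{L^2(r>M+1)}$. As $\varepsilon\to0$, the spectral theorem gives $(P-E\pm i\varepsilon)^{-1}f\to\chi u-\Pi\chi u$, where $\Pi$ projects onto $\ker(P-E)$. By Rellich's theorem, an $L^2$ solution of the Helmholtz equation in $r>M$ vanishes. So $\Pi\chi u=0$ there, and $\sup_\varepsilon g_s^\pm(h_j,M,\varepsilon)\gtrsim e^{cj/2}$. Since $jh_j\to\infty$, this proves \eqref{fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
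(a) For large $k$, let $t_k=2^{-k^2}$, and let $\Gamma_k$ be the circle of radius $R_k=kt_k^{\delta/2}$ about the origin in the $(x_1,x_2)$-plane. Let $S$ consist of the origin and $\lceil R_k/t_k\rceil$ equally spaced points on each $\Gamma_k$. If $R_k>t$, then $k\lesssim\log(1/t)$, and the points on $\Gamma_k$ are covered by $CR_k/\max(t_k,t)\le Ckt^{\delta/2-1}$ balls of radius $t$. The remaining points lie in one such ball. Together with the number of points on $\Gamma_k$, this shows $\dimM S=1-\delta/2$.

Take $\chi\in C_0^\infty((-1,1);[0,1])$ equal to $1$ near zero, and put
\[
V=-\sum_kt_k^{-\delta}\chi(\dist(x,\Gamma_k)/t_k).
\]
The supports are disjoint and $d\lesssim t_k$ on the $k$th, so \eqref{A} holds. Also $\int|V|^{p_1}\lesssim\sum kt_k^{n-1+\delta/2-\delta p_1}$. At $p_1=n/2$ the exponent is $(n-1)(1-\delta/2)>0$, so the sum converges for some $p_1>n/2$. Finally $\varrho^2V=-k^2$ on $\Gamma_k$, and Lemma \ref{l:ring} applies.

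(b) Let $\mu$ be arc length on the unit circle of the $(x_1,x_2)$-plane, and put $V=-\chi\,(\mu*|x|^{-1})$, where $\chi\ge0$ is a radial cutoff equal to $1$ on $B_2$. Off the circle $|\nabla V|\lesssim\mu*|x|^{-2}$. At the circle $V$ tends to $-\infty$ logarithmically, so Lemma \ref{l:ring} applies.

(c) Identify $\R^2$ with $\mathbb C$, and choose $\alpha$ with $1-\delta/2<\alpha<\min(1,2-\delta,\dim_{\mathrm H}S)$. Frostman's lemma \cite[Theorem 8.8]{Ma} gives a measure $\nu\ne0$ on $S$ with $\nu(B(z,t))\le t^\alpha$ for all discs. Its support is infinite, so there are disjoint discs $D_k=B(z_k,8R_k)$, $k\ge1$, centered in it.

Fix $k$ and a small $t$. Choose points of $S\cap B(z_k,R_k)$ one at a time, excluding any $y$ for which some $B(y,t')$, $t'\ge t$, already contains at least $(t'/t)^\alpha$ chosen points. After $j$ choices, the Vitali covering lemma bounds the measure of the excluded set by $j(5t)^\alpha$. So we can choose $N=\lfloor c_kt^{-\alpha}\rfloor$ points $y_j$, for some $0<c_k\le1$. They are $t$-separated, and a disc of radius $t'\ge t$ contains at most $1+(2t'/t)^\alpha$ of them. Since $\alpha<1$,
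\[
\sum_{i\ne j}|y_i-y_j|^{-1}\le C/t.
\]

Let $F(z)=\prod_j(z-y_j)$ and $\zeta_j=F/F'(y_j)$. By the last bound, $|\zeta_j'-1|\le1/2$ and $|\zeta_j''|\le C/t$ on $B(y_j,ct)$, with $c$ small and $c,C$ independent of $k$. Let $\beta>0$ be smooth on $(0,\infty)$, with $\beta(r)=r^2$ near $0$ and $\beta=1$ on $[1,\infty)$. Put $u=\beta(4|\zeta_j|/(ct))/F$ on $B(y_j,ct)$, and $u=1/F$ elsewhere. Then $u$ is smooth. Computing in the conformal coordinate $\zeta_j$ gives $\Delta u=Q_ku$, where $Q_k$ is supported in these small discs and
\[
Q_k=\frac{16|\zeta_j'|^2}{c^2t^2}\,\frac{\beta''(r)-\beta'(r)/r}{\beta(r)}\bigg|_{r=4|\zeta_j|/(ct)}.
\]
Thus $Q_k$ is real, and $|Q_k|+t|\nabla Q_k|\le Ct^{-2}$.

Let $\chi_k\in C_0^\infty(D_k)$ equal $1$ on $B(z_k,6R_k)$. We have $|F|\le(3R_k)^N$ on $B(z_k,2R_k)$ and $|F|\ge(4R_k)^N$ outside $B(z_k,5R_k)$. Hence $\|[\Delta,\chi_k]u\|\le C_k(3/4)^N\|\chi_ku\|$. Put $h_k=t^{1-\delta/2}$. Since $\alpha>1-\delta/2$, we can fix $t=t_k\le2^{-k}$ so that $C_k(3/4)^N\le e^{-k/h_k}$.

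Now let $V=E\chi_0+\sum_kh_k^2Q_k$, where $\chi_0\in C_0^\infty$ equals $1$ on all the $D_k$. It satisfies \eqref{A}, because $d\le t_k$ on $\supp Q_k$. It lies in $L^{p_1}$ for some $p_1>1$, because $\int|h_k^2Q_k|^{p_1}\lesssim t_k^{2-\alpha-\delta p_1}$. For $\varepsilon=e^{-k/h_k}$ we have $\|(P(h_k)-E\pm i\varepsilon)\chi_ku\|\le2\varepsilon\|\chi_ku\|$. Therefore $g_s^\pm(h_k,\varepsilon)\gtrsim e^{k/h_k}$.
\end{proof}

\end{document}
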